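\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{\,{\mathrm d}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathcal L}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Test}{Test}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[De Giorgi's theorem via maximal frames]{De Giorgi's theorem over $\RCD(K,N)$ spaces via maximal frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

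\begin{document}

\begin{abstract}
Bru\`e, Pasqualetto and Semola proved that a set of finite perimeter in an $\RCD(K,N)$ space has a Euclidean half-space as its only tangent at almost every boundary point, and that its reduced boundary is rectifiable. We deduce both statements from one blow-up argument, applied to a maximal family of test functions with independent gradients along the boundary. The proof uses neither $\delta$-splitting maps nor capacitary modules, and it does not assume that half-space tangents exist.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By De Giorgi's theorem \cite{DG}, a set of finite perimeter in $\R^n$ blows up to a half-space almost everywhere with respect to its perimeter, and the perimeter is carried by an $(n-1)$-rectifiable set. The extension to $\RCD(K,N)$ spaces is due to Bru\`e, Pasqualetto and Semola \cite[Theorems 3.2 and 4.1]{BPS}. The proofs known to us consist of the following parts.
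\begin{itemize}
\item Ambrosio, Bru\`e and Semola \cite{ABS} show that at almost every point \emph{some} tangent is a Euclidean half-space. They use the asymptotic minimality of the perimeter, a rigidity theorem for the $1$-Bakry--\'Emery inequality and a theorem on iterated tangents.
\item In \cite{BPS} this is improved to uniqueness, by developing harmonic $\delta$-splitting maps on $\RCD$ spaces and propagating their estimates across scales.
\item For rectifiability, \cite{BPS} builds a tangent module over the boundary from the capacitary calculus of \cite{DGP}. A Gauss--Green formula provides a unit normal in this module. One then constructs splitting maps almost orthogonal to the normal, and propagates this property as well.
\item Antonelli, Brena and Pasqualetto \cite[Appendix A]{ABP} give a shorter alternative to the third part. It starts from the uniqueness theorem, and relies also on Deng's H\"older continuity of tangent cones \cite{Deng} and on Bate's rectifiability criterion \cite{Bate}.
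\end{itemize}

Here we prove uniqueness of tangents (Theorem \ref{th:unique}) and rectifiability with $(1+\eps)$-bi-Lipschitz charts (Theorem \ref{th:rect}) without any of these parts. About sets of finite perimeter we assume only Ambrosio's density bounds, valid in doubling spaces with a Poincar\'e inequality, and compactness with lower semicontinuity. About the space we use the splitting theorem and the standard calculus and stability results. The structure theory of $\RCD$ spaces serves only to bound the dimension of the half-spaces by the essential dimension, rather than by $N$. The Gauss--Green formula of \cite{BPS} for Sobolev vector fields is neither used nor reproved.

The idea is to choose the coordinates before blowing up. Scalar products of gradients of test functions are Sobolev functions, so they have Lebesgue values almost everywhere on the boundary of the set $E$. On a piece $A$ of the boundary we take as many test functions $u_1,\dots,u_k$ with independent gradients as possible. At a typical point of $A$ they split \emph{every} tangent space as $\R^k\times Z$. By maximality, gradients in the direction of $Z$ vanish on the boundary of the tangent set $F$. Two integrations by parts show that this is impossible unless $Z$ is a point. We are then in $\R^k$, where De Giorgi's own argument applies: the derivatives of $\chi_E$ along the $\nabla u_a$ are scalar measures, and at a Lebesgue point of their densities $F$ is a half-space whose normal does not depend on the sequence of scales. Suitable linear combinations of the $u_a$ are therefore bi-Lipschitz charts.

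Several ingredients are borrowed. Selecting charts by maximality goes back to Cheeger \cite{Ch}, and Lemma \ref{lem:split} is in the spirit of the harmonic points of \cite{AHPT}. The observation that $L^2$ Hessian bounds suffice in codimension one is central to \cite{BPS}, which in turn follows \cite{MN} in exploiting a maximal Euclidean factor. Gram matrices along the boundary, and the description of the blow-up through Lebesgue values of the components of the normal, appear in \cite{BPS2}, where they rest on the results of \cite{BPS}. The estimates of Section \ref{sec:estimates} are of a familiar kind, compare \cite{Maly,Mir,BCM}, and we prove them in full. What we believe to be new is the elimination of the factor $Z$ by maximality, which allows one to start from the coordinates.

Section \ref{sec:prel} lists the results that we quote. Section \ref{sec:estimates} contains two elementary estimates. The blow-up argument occupies Section \ref{sec:unique}, and rectifiability is deduced from it in Section \ref{sec:rect}.

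\section{Preliminaries and notation}\label{sec:prel}

\subsection{Calculus on \texorpdfstring{$\RCD$}{RCD} spaces}
Let $(X,\sfd,\mm)$ be an $\RCD(K,N)$ space with $N<\infty$, with $\mm$ of full support, and not reduced to a point. We may assume $K\le0$, so that the rescalings used below and their limits are again $\RCD(K,N)$. The letter $C$ stands for constants depending only on $K$ and $N$. We write $B_r(S)$ for the open $r$-neighbourhood of a set $S$, $\lip f$ for the slope of $f$, and
\[
(f)_r(x):=\fint_{B_r(x)}f\d\mm .
\]
If $(|f-c|)_r(x)\to0$ as $r\to0$ for some $c$, then $x$ is a \emph{Lebesgue point} of $f$ and we put $f^*(x):=c$.

The space $X$ is proper, $\mm$ is doubling at bounded scales, and spheres are $\mm$-negligible. Let $|Df|$ be the total variation of $f\in{\rm BV}_{\rm loc}(X)$, defined by relaxation as in \cite{Mir}. For $f\in H^{1,2}(X)$ one has $|Df|\le|\nabla f|\mm$. The Poincar\'e inequality of \cite{Raj} gives
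\begin{equation}\label{eq:poincare}
\int_{B_r(x)}|f-(f)_r(x)|\d\mm\le Cr\,|Df|(B_{2r}(x)),\qquad 0<r\le1 .
\end{equation}

The class $\Test(X)$ consists of the bounded Lipschitz functions $f\in D(\Delta)$ with $\Delta f\in H^{1,2}(X)$. It does not change when $\sfd$ and $\mm$ are multiplied by constants. For $f,g\in\Test(X)$ one has $\nabla f\cdot\nabla g\in H^{1,2}\cap L^\infty$ and
\begin{gather}
|\nabla(\nabla f\cdot\nabla g)|\le|\Hess f||\nabla g|+|\Hess g||\nabla f|,\label{eq:leibniz}\\
\int|\Hess f|^2\d\mm\le\int\big((\Delta f)^2-K|\nabla f|^2\big)\d\mm,\label{eq:bochner}
\end{gather}
see \cite[Proposition 3.3.22 and Corollary 3.3.9]{G18}. The heat flow $P_t$ is symmetric and contracts every $L^p$. For $f\in\Lip_c(X)$ and $t>0$ one has $P_tf\in\Test(X)$ and, by \cite{AGS14,Sav},
\begin{equation}\label{eq:heat}
|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|,\qquad \|\Delta P_tf\|_{L^2}\le t^{-1}\|f\|_{L^2}.
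\end{equation}
If $K=0$, then \cite{AGS14} also gives
\begin{equation}\label{eq:reg}
\Lip(P_tf)\le(2t)^{-1/2}\|f\|_{L^\infty}\qquad\text{for }f\in L^\infty(\mm).
\end{equation}

We need Gigli's splitting theorem \cite{G13} in its functional form, see \cite[Lemma 1.21]{AnBS} and \cite[Theorem 2.28]{Ho}.

\begin{theorem}\label{th:splitting}
Let $Y$ be an $\RCD(0,N)$ space and let $v_1,\dots,v_k$ be harmonic functions on $Y$ with $\nabla v_a\cdot\nabla v_b=\delta_{ab}$. Then $Y$ is isomorphic to $\R^k\times Z$, where $Z$ is a point or an $\RCD(0,N-k)$ space, in such a way that $v=(v_1,\dots,v_k)$ is the projection onto $\R^k$.
\end{theorem}

Points of $\R^k\times Z$ are written $(\xi,z)$. Gradients and the heat flow tensorize \cite[Section 5.1]{AGS15}:
\begin{equation}\label{eq:tensor}
\nabla f\cdot\nabla g=\nabla_\xi f\cdot\nabla_\xi g+\nabla_zf\cdot\nabla_zg,\qquad P_t(\psi\otimes g)=P_t\psi\otimes P_tg .
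\end{equation}

\subsection{Sets of finite perimeter}
From now on $E\subset X$ is a set of locally finite perimeter and $\mu:=|D\chi_E|$. For an integer $M\ge1$, let $D_M$ be the closed set of those $x\in X$ such that, for all $0<r<1/M$,
\begin{equation}\label{eq:density}
\frac1M\le(\chi_E)_r(x)\le1-\frac1M,\qquad \mu(B_r(x))\le M\,\frac{\mm(B_r(x))}{r}.
\end{equation}

\begin{theorem}[{Ambrosio \cite[Theorem 5.4]{A02}}]\label{th:ambrosio}
The measure $\mu$ is concentrated on $\bigcup_MD_M$.
\end{theorem}

This result is local, and needs doubling and \eqref{eq:poincare} only at small scales. For $x\in D_M$ and $r<1/M$, inequality \eqref{eq:poincare} gives $\mm(B_r(x))\le CMr\mu(B_{2r}(x))$. Hence $\limsup_{r\to0}\mu(B_{2r}(x))/\mu(B_r(x))<\infty$ for $\mu$-a.e.\ $x$, and the Lebesgue differentiation theorem holds for $\mu$ \cite[Section 3.4]{HKST}.

\subsection{Convergence and stability}
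Let pointed $\RCD(K,N)$ spaces $(X_i,\sfd_i,\mm_i,x_i)$ converge to $(Y,\varrho,\mm_Y,o)$ in the pointed measured Gromov--Hausdorff sense. We realize the convergence in a proper metric space $W$, and test weak convergence of measures against $C_c(W)$. We abbreviate by $B^i_R$ the ball of radius $R$ about $x_i$ in $X_i$.

Locally uniformly bounded functions $f_i$ on $X_i$ converge \emph{strongly} to $f$ if $f_i\mm_i\rightharpoonup f\mm_Y$ and $f_i^2\mm_i\rightharpoonup f^2\mm_Y$. This is $L^2_{\rm loc}$-strong convergence. It follows from locally uniform convergence and is preserved by sums and products \cite{AH17}. For characteristic functions it is the usual $L^1_{\rm loc}$ convergence of sets. As spheres are negligible, it implies
\begin{equation}\label{eq:averages}
(f_i)_s(y_i)\to(f)_s(y)\qquad\text{whenever }s>0\text{ and }X_i\ni y_i\to y .
\end{equation}

\begin{theorem}\label{th:stability}
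In this setting the following hold.
\begin{itemize}
\item[(i)] Let $f_i$ be equi-Lipschitz, converge strongly to $f$, and satisfy $\sup_i\|\Delta f_i\|_{L^2(B^i_R)}<\infty$ for all $R$. Then $\Delta f_i\to\Delta f$ weakly in $L^2_{\rm loc}$. If $g_i\to g$ is another such sequence, then $\nabla f_i\cdot\nabla g_i\to\nabla f\cdot\nabla g$ strongly.
\item[(ii)] If $f\in\Lip_c(W)$ and $t>0$, then $P_t(f|_{X_i})\to P_t(f|_Y)$ strongly.
\item[(iii)] Let $E_i\subset X_i$ satisfy $\sup_i|D\chi_{E_i}|(B^i_R)<\infty$ for all $R$. Along a subsequence, $E_i\to F$ in $L^1_{\rm loc}$ and $|D\chi_{E_i}|\rightharpoonup\lambda$, where $F$ has locally finite perimeter and $|D\chi_F|\le\lambda$.
\end{itemize}
\end{theorem}

Item (i) is \cite[Theorem 4.4]{AH18} with polarization, (ii) is a case of \cite[Theorem 6.11]{GMS}, and (iii) is \cite[Corollary 3.4]{ABS} together with the local form of \cite[Proposition 3.6]{ABS}.

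Given $x\in X$ and $1\ge r_i\downarrow0$, the \emph{rescaled spaces} are
\[
X_i:=(X,r_i^{-1}\sfd,\mm_i,x),\qquad \mm_i:=\frac{\mm}{\gamma_i},\qquad \gamma_i:=\int_{B_{r_i}(x)}\Big(1-\frac{\sfd(x,\cdot)}{r_i}\Big)\d\mm .
\]
They subconverge, and their limits, the tangent spaces at $x$, are $\RCD(0,N)$. The perimeter of $E$ in $X_i$ is $\mu_i:=r_i\mu/\gamma_i$, so the points of $D_M$ satisfy \eqref{eq:density} in $X_i$ as well. On a Euclidean tangent $\R^k$ the normalized measure is $c_k\Leb^k$, with $c_k:=(k+1)/\Leb^k(B_1)$. The \emph{essential dimension} of $X$ is the integer $n\le N$ such that $\R^n$ is the only tangent space at $\mm$-a.e.\ point \cite{MN,BS}.

\section{Two estimates along the boundary}\label{sec:estimates}

The first result of this section gives boundary values to Sobolev functions. The second bounds the flux of a vector field through the boundary. Both come from \eqref{eq:poincare} and Fubini's theorem.

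\begin{proposition}\label{prop:trace}
Let $w\in H^{1,2}(X)$. Then $\mu$-a.e.\ point is a Lebesgue point of $w$. For every Borel set $S\subset D_M$ and $0<s<1/(4M)$,
\begin{equation}\label{eq:trace}
\int_S|w^*-(w)_s|^2\d\mu\le CMs\int_{B_{2s}(S)}|\nabla w|^2\d\mm .
\end{equation}
Moreover, if $0\le q\in L^1(\mm)$, then $r^2(q)_r(x)\to0$ as $r\to0$ for $\mu$-a.e.\ $x$.
\end{proposition}

Call a vector field \emph{admissible} if it is bounded, has compact support and has divergence in $L^2(\mm)$.

\begin{proposition}\label{prop:flux}
Every admissible vector field $b$ satisfies
\begin{equation}\label{eq:flux}
\Big|\int_E\dive b\d\mm\Big|\le C\liminf_{s\to0}\int(|b|)_s\d\mu .
\end{equation}
Consequently, for each $u\in\Test(X)$ there is a unique $\nu_u\in L^\infty(\mu)$ with
\begin{equation}\label{eq:nu}
\int_E(\nabla\phi\cdot\nabla u+\phi\,\Delta u)\d\mm=-\int\phi\,\nu_u\d\mu\qquad\text{for all }\phi\in\Lip_c(X).
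\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
For $q\ge0$ and $r<1/(2M)$ we have
\begin{equation}\label{eq:fubini}
\int_S(q)_r\d\mu=\int q(y)\int_{S\cap B_r(y)}\frac{\d\mu(x)}{\mm(B_r(x))}\d\mm(y)\le\frac{CM}r\int_{B_r(S)}q\d\mm .
\end{equation}
Indeed, fix $x_0\in S\cap B_r(y)$. The set $S\cap B_r(y)$ lies in $B_{2r}(x_0)$, and $\mm(B_{2r}(x_0))\le C\mm(B_r(x))$ at each of its points $x$. So \eqref{eq:density} at $x_0$ bounds the inner integral by $CM/r$.

If $q\in L^1(\mm)$, then \eqref{eq:fubini} shows that the sum of $r^2(q)_r$ over dyadic $r<1/(2M)$ is $\mu$-integrable on $D_M$. By doubling and Theorem \ref{th:ambrosio}, this proves the last assertion.

Now put $\osc_r(x):=\fint_{B_r(x)}|w-(w)_r(x)|\d\mm$ and $\Theta:=\sum_{j\ge0}\osc_{2^{-j}s}$. By \eqref{eq:poincare} we have $\osc_r^2\le Cr^2(|\nabla w|^2)_{2r}$, so \eqref{eq:fubini} yields
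\[
\|\Theta\|_{L^2(S,\mu)}\le C\sum_{j\ge0}(M2^{-j}s)^{1/2}\,\|\nabla w\|_{L^2(B_{2s}(S))}\le C\sqrt{Ms}\,\|\nabla w\|_{L^2(B_{2s}(S))}.
\]
Suppose $\Theta(x)<\infty$. Since $|(w)_{r/2}-(w)_r|\le C\osc_r$, the averages $(w)_{2^{-j}s}(x)$ converge to a limit within $C\Theta(x)$ of $(w)_s(x)$. Since $\osc_{2^{-j}s}(x)\to0$ and $\mm$ is doubling, $x$ is a Lebesgue point and this limit is $w^*(x)$. This proves \eqref{eq:trace}, and the choice $S=D_M$ gives the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Let $s=4r\le1$, and define the locally Lipschitz functions
\[
V(y):=\int(r-\sfd(y,\cdot))^+\d\mm,\qquad f_r(y):=\frac1{V(y)}\int_E(r-\sfd(y,\cdot))^+\d\mm .
\]
Then $0\le f_r\le1$, and $f_r\to\chi_E$ at Lebesgue points as $r\to0$. Fix $y$, and set $c:=(\chi_E)_{2r}(y)$ and $I:=\int_{B_{2r}(y)}|\chi_E-c|\d\mm$. We have $f_r-c=U/V$, where $U(y'):=\int(r-\sfd(y',\cdot))^+(\chi_E-c)\d\mm$. At the point $y$,
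\[
|U|\le rI,\qquad\lip U\le I,\qquad V\ge\tfrac r2\,\mm(B_{r/2}(y)),\qquad\lip V\le\mm(B_{2r}(y)).
\]
The quotient rule, doubling and \eqref{eq:poincare} give
\[
\lip f_r(y)\le\frac{CI}{r\,\mm(B_r(y))}\le C\,\frac{\mu(B_s(y))}{\mm(B_r(y))}.
\]
By Fubini's theorem and doubling,
\[
\Big|\int f_r\dive b\d\mm\Big|\le\int|b|\lip f_r\d\mm\le C\int(|b|)_s\d\mu ,
\]
and \eqref{eq:flux} follows as $s\to0$. Taking $b=\phi\nabla u$, we see that the left side of \eqref{eq:nu} is a linear functional of $\phi$ bounded by $C\Lip(u)\|\phi\|_{L^1(\mu)}$. It is therefore represented by a unique element of $L^\infty(\mu)$.
\end{proof}

\section{Uniqueness of tangents}\label{sec:unique}

We use the notion of tangent of \cite{ABS,BPS}.

\begin{definition}
The set $\Tan_x(X,\sfd,\mm,E)$ consists of the quintuples $(Y,\varrho,\mm_Y,o,F)$, up to isomorphism, with the following property. For some $r_i\downarrow0$ the rescaled spaces $X_i$ converge to $(Y,\varrho,\mm_Y,o)$, and $E\subset X_i$ converges in $L^1_{\rm loc}$ to $F$, a set of locally finite perimeter with $\mm_Y(F)>0$.
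\end{definition}

\begin{theorem}\label{th:unique}
Let $E$ have locally finite perimeter in an $\RCD(K,N)$ space $(X,\sfd,\mm)$ of essential dimension $n$. At $|D\chi_E|$-a.e.\ point $x$ one has, for some $k\in\{1,\dots,n\}$,
\begin{equation}\label{eq:tan}
\Tan_x(X,\sfd,\mm,E)=\big\{(\R^k,\sfd_{\rm eucl},c_k\Leb^k,0,\{\xi_k>0\})\big\}.
\end{equation}
\end{theorem}

We first cover the boundary by pieces that carry as many independent gradients as possible. Then we blow up at a typical point of one piece.

\subsection{Maximal frames}
For $u=(u_1,\dots,u_k)\in\Test(X)^k$ put
\[
G(u):=(\nabla u_a\cdot\nabla u_b)_{a,b=1}^k,\qquad J(u):=\det G(u).
\]
We allow $k=0$, in which case $J(u):=1$ and $\R^0$ is a point. For $k\ge1$, both $J(u)$ and the entries of $G(u)$ belong to the algebra $H^{1,2}\cap L^\infty$. By Proposition \ref{prop:trace}, $G(u)^*$ and $J(u)^*=\det G(u)^*$ are defined $\mu$-a.e.

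We say that $x$ is a \emph{splitting point} for $u$ if $G(u)^*(x)$ exists and is invertible, and
\[
\lim_{r\to0}r^2\big(|\Delta u|^2+|\Hess u|^2\big)_r(x)=0 .
\]
We say that $u$ is \emph{normalized} at $x$ if $G(u)^*(x)={\rm Id}$. At a splitting point this is achieved by multiplying $u$ by the constant matrix $G(u)^*(x)^{-1/2}$.

\begin{lemma}\label{lem:split}
Let $u\in\Test(X)^k$ be normalized at a splitting point $x$, and let rescaled spaces $X_i$ at $x$ converge to $Y$. Put $u^i:=(u-u(x))/r_i$. Then, computing in $X_i$,
\begin{equation}\label{eq:small}
\int_{B^i_R}\big(|G(u^i)-{\rm Id}|+|\Delta u^i|^2+|\Hess u^i|^2\big)\d\mm_i\to0\qquad\text{for every }R>0 .
\end{equation}
Along a subsequence, $u^i$ converges locally uniformly to the projection onto $\R^k$ in a splitting $Y=\R^k\times Z$.
\end{lemma}

\begin{proof}
The quantities $G(u^i)$, $\Delta u^i$, $|\Hess u^i|$ in $X_i$ equal $G(u)$, $r_i\Delta u$, $r_i|\Hess u|$ in $X$. This gives \eqref{eq:small}. The maps $u^i$ are equi-Lipschitz and vanish at $x$, so they subconverge locally uniformly to a map $v$. By \eqref{eq:small} and Theorem \ref{th:stability}(i), the components of $v$ are harmonic with orthonormal gradients. Now apply Theorem \ref{th:splitting}.
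\end{proof}

\begin{definition}
A \emph{maximal frame} of rank $k\ge0$ is a pair $(A,u)$, where $A$ is a compact subset of some $D_M$ with $\mu(A)>0$, and $u\in\Test(X)^k$ satisfies:
\begin{itemize}
\item[(a)] $J(u)^*>0$ $\mu$-a.e.\ on $A$;
\item[(b)] for each $h\in\Test(X)$, $J(u,h)^*=0$ $\mu$-a.e.\ on $A$.
\end{itemize}
The exceptional set in {\rm(b)} may depend on $h$.
\end{definition}

\begin{lemma}\label{lem:frames}
There are countably many maximal frames, of ranks at most $n$, whose sets $A$ cover $\mu$-almost all of $X$.
\end{lemma}

\begin{proof}
Suppose that $u\in\Test(X)^k$ and that $J(u)^*$ is positive at some point. Then $\{J(u)>0\}$ has positive $\mm$-measure. By Lebesgue differentiation, $\mm$-a.e.\ point of this set is a splitting point for $u$. Choosing one with tangent space $\R^n$, we get $k\le n$ from Lemma \ref{lem:split}.

Let $S$ be a Borel set with $\mu(S)>0$. By the above, there is a largest $k\in\{0,\dots,n\}$ such that $\mu(S\cap\{J(u)^*>0\})>0$ for some $u\in\Test(X)^k$. Choose $M$ and a compact set $A\subset S\cap\{J(u)^*>0\}\cap D_M$ with $\mu(A)>0$. Then (a) holds, and (b) follows from the maximality of $k$.

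So every Borel set of positive measure contains the set of a maximal frame. A maximal disjoint family of such sets is countable, because $\mu$ is $\sigma$-finite, and hence it covers $\mu$-almost all of $X$.
\end{proof}

\subsection{Blow-up of a maximal frame}
Let $(A,u)$ be a maximal frame of rank $k$, and let $\nu=(\nu_1,\dots,\nu_k)$ be a Borel representative of $(\nu_{u_1},\dots,\nu_{u_k})$ from \eqref{eq:nu}. Call $x\in A$ a \emph{good point} if it is a splitting point for $u$ and
\begin{equation}\label{eq:good}
\lim_{r\to0}\fint_{B_r(x)}\big(\chi_{X\setminus A}+|\nu-\nu(x)|\big)\d\mu=0 .
\end{equation}
By (a), Proposition \ref{prop:trace} and Lebesgue differentiation for $\mu$, the good points have full $\mu$-measure in $A$. If $L$ is an invertible matrix, then $(A,Lu)$ is a maximal frame with the same good points, $\nu$ being replaced by $L\nu$. So we can normalize $u$ at any given good point.

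\begin{proposition}\label{prop:main}
Let $(A,u)$ be a maximal frame of rank $k$, normalized at a good point $x$. Then $k\ge1$, $\nu(x)\ne0$ and $\Tan_x(X,\sfd,\mm,E)\neq\emptyset$. Every tangent at $x$, obtained along a sequence $r_i$, can be identified with
\[
\big(\R^k,\sfd_{\rm eucl},c_k\Leb^k,0,\{\xi\cdot\nu(x)>0\}\big)
\]
in such a way that, along a subsequence,
\begin{itemize}
\item[(i)] $u^i=(u-u(x))/r_i$ converges locally uniformly to the identity;
\item[(ii)] every limit of points $y_i\in A\subset X_i$ is orthogonal to $\nu(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
The proof has four steps. The second and third show that the factor $Z$ of Lemma \ref{lem:split} is a point. Fix $M$ with $A\subset D_M$.

\smallskip
\textbf{Step 1. Compactness.} Let $r_i\downarrow0$. By \eqref{eq:density} at $x$, the numbers $\mu_i(B^i_R)$ are bounded for each $R$. By Theorem \ref{th:stability}(iii) and Lemma \ref{lem:split} we may pass to a subsequence along which
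\[
X_i\to Y=\R^k\times Z,\qquad u^i\to\xi,\qquad E\to F,\qquad\mu_i\rightharpoonup\lambda\ge|D\chi_F| .
\]
Every tangent at $x$ arises in this way. From \eqref{eq:good} we get
\begin{equation}\label{eq:good2}
\chi_A\mu_i\rightharpoonup\lambda,\qquad\int_{B^i_R}|\nu-\nu(x)|\d\mu_i\to0\quad\text{for every }R>0 .
\end{equation}
If $y\in Y$ is a limit of points of $A\subset X_i$, then \eqref{eq:density} and \eqref{eq:averages} give
\begin{equation}\label{eq:nontrivial}
\frac1M\le(\chi_F)_s(y)\le1-\frac1M\qquad\text{for every }s>0 .
\end{equation}
This applies to the base point $o$. So neither $F$ nor its complement is negligible, and in particular the limit belongs to $\Tan_x(X,\sfd,\mm,E)$.

\smallskip
\textbf{Step 2. Consequence of maximality.} In this step and the next, assume for contradiction that $Z$ is not a point. Let $g\in\Lip_c(Z)$, $t>0$ and $g_t:=P_tg$. We claim that
\begin{equation}\label{eq:noflux}
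\int_F\dive b\d\mm_Y=0\quad\text{for every admissible $b$ on $Y$ with }|b|(\xi,z)\le{\rm const}\cdot|\nabla g_t|(z).
\end{equation}

Take $\psi\in\Lip_c(\R^k)$, nonnegative and not identically zero. Extend $\psi\otimes g$ to $f\in\Lip_c(W)$, where $W$ realizes the convergence. Working in $X_i$, set
\[
h_i:=P_t(f|_{X_i}),\qquad w_i:=J(u^i,h_i)\in H^{1,2}(X_i).
\]
By \eqref{eq:heat} and \eqref{eq:bochner}, the $h_i$ are equi-Lipschitz test functions whose Laplacians and Hessians are bounded in $L^2(\mm_i)$. We record three properties of $w_i$.
\begin{itemize}
\item In terms of the original space, $w_i=J(u,r_ih_i)$ with $r_ih_i\in\Test(X)$. So (b) gives $w_i^*=0$ $\mu_i$-a.e.\ on $A$.
\item By \eqref{eq:leibniz}, $|\nabla w_i|$ is at most a constant independent of $i$ times $|\Hess u^i|+|\Hess h_i|$. By \eqref{eq:small}, it is bounded in $L^2(B^i_R)$ for every $R$.
\item By Theorem \ref{th:stability}(ii) and \eqref{eq:tensor}, $h_i\to h:=P_t\psi\otimes g_t$ strongly. By Theorem \ref{th:stability}(i), $w_i$ then converges strongly to
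\[
w:=J(\xi_1,\dots,\xi_k,h)=|\nabla h|^2-|\nabla_\xi h|^2=(P_t\psi)^2(\xi)\,|\nabla g_t|^2(z).
\]
\end{itemize}
Apply \eqref{eq:trace} in $X_i$ with $S=A\cap B^i_R$. The first two properties give
\[
\int_{A\cap B^i_R}(w_i)_s^2\d\mu_i\le\Lambda_R\,s\qquad\text{for }0<s<1/(4M),
\]
with $\Lambda_R$ independent of $i$ and $s$. Fix $s$ and let $i\to\infty$. The integrands converge locally uniformly by \eqref{eq:averages}, and $\chi_A\mu_i\rightharpoonup\lambda\ge|D\chi_F|$. Therefore
\begin{equation}\label{eq:vanish}
\int_{B_R(o)}(w)_s^2\d|D\chi_F|\le\Lambda_R\,s .
\end{equation}

Let $b$ be as in \eqref{eq:noflux}, with support in $B_{R-1}(o)$. As $P_t\psi$ is continuous and positive, $|b|\le c\sqrt w$ for some constant $c$. Hence $(|b|)_s^4\le c^4(w)_s^2$, while $(|b|)_s$ vanishes outside $B_R(o)$. By \eqref{eq:vanish} and H\"older's inequality, $\int(|b|)_s\d|D\chi_F|\to0$ as $s\to0$. Now \eqref{eq:flux}, applied to $F\subset Y$, proves \eqref{eq:noflux}.

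\smallskip
\textbf{Step 3. The factor $Z$ is a point.} Let $\phi\in C_c^\infty(\R^k)$ and $\eta\in\Lip_c(Z)$. We apply \eqref{eq:noflux} to two kinds of vector fields, whose divergences are computed from \eqref{eq:tensor} and Fubini's theorem.

First take $b=\phi(\xi)\eta(z)\nabla g_t$, so that $\dive b=\phi\,(\eta\Delta g_t+\nabla\eta\cdot\nabla g_t)$. For the bounded function $p(z):=\int\phi(\xi)\chi_F(\xi,z)\d\xi$ we obtain, for all $t>0$,
\[
\Big|\frac{\rm d}{{\rm d}t}\int p\,\eta\,g_t\d\mm_Z\Big|=\Big|\int p\,\nabla\eta\cdot\nabla g_t\d\mm_Z\Big|\le\|p\|_{L^\infty}\Lip(\eta)\,\|\nabla g\|_{L^1},
\]
where we used \eqref{eq:heat} on $Z$ with $K=0$. Integrate in time, then let $\eta\uparrow1$ with $\Lip(\eta)\to0$. This gives $\int p\,P_tg\d\mm_Z=\int p\,g\d\mm_Z$ for every $g\in\Lip_c(Z)$, that is, $p=P_tp$. Letting $t\to\infty$ in \eqref{eq:reg} shows that $p$ is a.e.\ constant. Applying this to a countable dense family of functions $\phi$, we find that $F=F'\times Z$ up to a null set, for some $F'\subset\R^k$.

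Since $Z$ is not a point, we can choose $g$ nonconstant and $t$ so small that $g_t$ is nonconstant. Choose also $\eta$ with $\int\eta|\nabla g_t|\d\mm_Z>0$. Now take $b=\phi(\xi)\eta(z)|\nabla g_t|(z)\nabla\xi_a$, so that $\dive b=\partial_a\phi\;\eta\,|\nabla g_t|$. Then \eqref{eq:noflux} reads
\[
\int_{F'}\partial_a\phi\d\xi\cdot\int_Z\eta\,|\nabla g_t|\d\mm_Z=0\qquad\text{for all }\phi\text{ and }a=1,\dots,k .
\]
Thus $\chi_{F'}$ is a.e.\ constant (for $k=0$ this is automatic), which contradicts \eqref{eq:nontrivial}.

Hence $Z$ is a point. By \eqref{eq:nontrivial} the space $Y$ is not a point, so $k\ge1$. Finally $o=0$ because $u^i(x)=0$, and $\mm_Y=c_k\Leb^k$ by the normalization of $\mm_i$.

\smallskip
\textbf{Step 4. The set $F$ is a half-space.} Let $\phi\in C_c^\infty(B_R(0))$. Put $\phi_i:=\phi\circ u^i$ on $B^i_{R+1}$ and $\phi_i:=0$ elsewhere. Since $u^i$ converges locally uniformly to the identity, for large $i$ the function $\phi_i$ vanishes outside $B^i_R$ and is Lipschitz. After rescaling and the chain rule, \eqref{eq:nu} becomes
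\[
\int_{E\cap B^i_{R+1}}\Big(\sum_{b=1}^k(\partial_b\phi)(u^i)\,\nabla u^i_b\cdot\nabla u^i_a+\phi_i\,\Delta u^i_a\Big)\d\mm_i=-\int\phi_i\,\nu_a\d\mu_i .
\]
By \eqref{eq:small} and \eqref{eq:good2}, the limit of this identity is $c_k\int_F\partial_a\phi\d\xi=-\nu_a(x)\int\phi\d\lambda$. In other words,
\[
c_k\,D\chi_F=\nu(x)\,\lambda\qquad\text{as distributions on }\R^k .
\]
As $\chi_F$ is not constant, $\nu(x)\neq0$. The gradient of any mollification of $\chi_F$ is everywhere a nonnegative multiple of $\nu(x)$. So $\chi_F$ is a nondecreasing function of $\xi\cdot\nu(x)$, and $F=\{\xi\cdot\nu(x)>\tau\}$ up to a null set, for some $\tau\in\R$. By \eqref{eq:nontrivial}, every limit of points of $A$ lies on the hyperplane $\{\xi\cdot\nu(x)=\tau\}$. The origin is such a limit, so $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
By Lemma \ref{lem:frames}, $\mu$-a.e.\ $x$ is a good point of a maximal frame of some rank $k\le n$. Normalize the frame at $x$. Proposition \ref{prop:main} and an orthogonal change of variables give $k\ge1$ and \eqref{eq:tan}.
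\end{proof}

\section{Rectifiability of the reduced boundary}\label{sec:rect}

As in \cite{BPS}, let $\mathcal F_kE$ be the set of points where \eqref{eq:tan} holds. The reduced boundary of $E$ is the union of the disjoint sets $\mathcal F_1E,\dots,\mathcal F_nE$.

\begin{theorem}\label{th:rect}
Let $E$ have locally finite perimeter in an $\RCD(K,N)$ space of essential dimension $n$, and let $1\le k\le n$. Then $\mathcal F_kE$ is $(|D\chi_E|,k-1)$-rectifiable. More precisely, for every $\eps>0$ it is covered, up to a $|D\chi_E|$-negligible set, by countably many compact sets, each $(1+\eps)$-bi-Lipschitz equivalent to a compact subset of $\R^{k-1}$.
\end{theorem}

The point is that the hyperplane in Proposition \ref{prop:main}, read in the coordinates $u$, is the same for all sequences of scales.

\begin{proof}
Good points of frames of rank $\ell$ lie in $\mathcal F_\ell E$. So, by Lemma \ref{lem:frames}, it suffices to cover the good points of one maximal frame $(A,u)$ of rank $k$.

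Let $x$ be a good point. We claim that there is a linear map $L_x:\R^k\to\R^{k-1}$ such that
\begin{equation}\label{eq:infinitesimal}
\frac{|L_x(u(y_i)-u(x))|}{\sfd(x,y_i)}\to1\qquad\text{whenever }A\setminus\{x\}\ni y_i\to x .
\end{equation}
The claim is unaffected by an invertible linear change of $u$, so in proving it we may assume that $u$ is normalized at $x$. Let $L_x$ map $\nu(x)^\perp$ isometrically onto $\R^{k-1}$. Given $(y_i)$, blow up along $r_i:=\sfd(x,y_i)$. By Proposition \ref{prop:main} and Step 1 of its proof, every subsequence has a further subsequence along which $y_i\in X_i$ converges to a unit vector $\xi\in\nu(x)^\perp$, with $u^i(y_i)\to\xi$. The quotient in \eqref{eq:infinitesimal} equals $|L_xu^i(y_i)|$, which tends to $|L_x\xi|=1$. This proves the claim. For $k=1$ the argument shows that no such sequence exists, that is, $x$ is isolated in $A$.

For a rational $(k-1)\times k$ matrix $L$ and an integer $j\ge1$, let $A_{L,j}$ be the set of $x\in A$ such that
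\[
(1+\eps)^{-1}\sfd(x,y)\le|Lu(x)-Lu(y)|\le(1+\eps)\,\sfd(x,y)\qquad\text{for all }y\in A\cap B_{1/j}(x).
\]
These countably many sets are closed in $A$, hence compact. Since $u$ is Lipschitz, \eqref{eq:infinitesimal} shows that a good point $x$ belongs to $A_{L,j}$ when $L$ is close enough to $L_x$ and $j$ is large. Write each $A_{L,j}$ as a finite union of compact sets of diameter less than $1/j$. On each of them, $Lu$ is a $(1+\eps)$-bi-Lipschitz map onto a compact subset of $\R^{k-1}$.
\end{proof}

\end{document}
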